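\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\X{{\mathcal X}}
\def\K{{\mathcal K}}

\begin{document}

\title{Covers of acts over monoids and idempotent endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1981 Enochs showed that, for a class of modules closed under directed colimits, a module with a precover also has a cover. Bailey and Renshaw proved the corresponding theorem for acts over monoids, and it is also known in locally presentable categories. The usual proofs first produce monomorphisms and then bound the length of a chain of subobjects. We give a shorter proof that needs neither step. The pigeonhole principle, applied once to a chain of endomorphisms of the precover, yields an idempotent whose image is the cover. The same argument works in every locally small category.
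\end{abstract}

\section{Introduction and Preliminaries}

Let $S$ be a monoid. By an $S$-act we always mean a right $S$-act, and $\X$ will denote a class of $S$-acts closed under isomorphisms. Maps are composed from right to left and the axiom of choice is assumed. General background on acts may be found in~\cite{kilp-00}.

Enochs~\cite[Theorem 3.1]{enochs-81} reduced the existence of covers of modules to the existence of precovers, and this reduction is part of the solution of the flat cover conjecture~\cite{bican-01}. Bailey and Renshaw~\cite[Theorem 4.11]{bailey-14} proved that the same reduction holds for acts: when $\X$ is closed under directed colimits, any act with an $\X$-precover has an $\X$-cover. Their results on strongly flat covers depend on this theorem, as does the work of Cox~\cite{cox-25} on flat covers of acts.

The proof in~\cite{bailey-14} follows Xu~\cite{xu-96} and has three stages. A transfinite chain stabilises kernels, a countable iteration of that construction gives a precover whose endomorphisms over the given act are injective, and a second transfinite chain shows that they are surjective. Versions in other categories appear in~\cite{bashir-06} and~\cite{rosicky-02}. The shortest earlier proof known to us, and the closest to ours, is that of Positselski and Rosick\'y~\cite[Theorem 2.7]{positselski-17} for locally presentable categories. They build a single chain, choosing each successor map by one of two rules. They then use kernel pairs to show that cofinally many terms embed in the colimit, and finally contradict a bound on the length of chains of subobjects.

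We keep their idea of a single chain with two rules, but make every term of the chain equal to the given precover. The chain then lies inside one monoid, and the whole analysis of kernels, monomorphisms and subobjects is replaced by the pigeonhole principle and three equations in that monoid. What we find is an idempotent that generates a minimal left ideal. Such idempotents are familiar from compact semigroups~\cite{ellis-58,numakura-52} and from Isbell's perfect monoids~\cite{isbell-71}, and the passage from the idempotent to the cover is a classical argument, much like the retraction of a finite graph onto its core~\cite{hell-92}. The new step is the way in which Lemma~\ref{idempotent-lemma} obtains the idempotent. None of the results just mentioned is used in the proof.

In Section 2 we fix notation for colimits and recall how they split idempotents. Section 3 contains the proof of the theorem, and in Section 4 we note that it carries over to other categories.

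\section{Directed Colimits and Idempotents}

Let $I$ be a non-empty directed set. A {\em direct system} over $I$ consists of $S$-acts $X_i$ and $S$-maps $\phi_{i,j}:X_i\to X_j$, for $i\le j$, with $\phi_{i,i}=1$ and $\phi_{j,k}\phi_{i,j}=\phi_{i,k}$. Call a family of $S$-maps $\mu_i:X_i\to Y$ {\em compatible} if $\mu_j\phi_{i,j}=\mu_i$ for all $i\le j$. The {\em directed colimit} of the system is an act $L$ with a compatible family $\lambda_i:X_i\to L$ such that, for each compatible family $\mu_i:X_i\to Y$, exactly one $S$-map $k:L\to Y$ satisfies $k\lambda_i=\mu_i$ for all $i$. The class $\X$ is {\em closed under directed colimits} if $L\in\X$ whenever every $X_i\in\X$.

The following fact is standard. The act $C$ is simply a copy of the image of $e$.

\begin{lemma}\label{split-lemma}
Let $S$ be a monoid, let $\X$ be closed under directed colimits, let $P\in\X$ and let $e:P\to P$ be an idempotent $S$-map. Then there are $C\in\X$ and $S$-maps $p:P\to C$ and $i:C\to P$ with $ip=e$ and $pi=1_C$.
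\end{lemma}

\begin{proof}
Let $(C,p_n)$ be the colimit of the system $P\xrightarrow{e}P\xrightarrow{e}\cdots$, so that $C\in\X$. From $p_n=p_{n+1}e$ and $e^2=e$ we get $p_ne=p_n$ for all $n$, and so $p_n=p_{n+1}e=p_{n+1}$. Write $p$ for this common map. The constant family $e$ is compatible, so there is $i:C\to P$ with $ip=e$. Then $(pi)p=pe=p$, and uniqueness gives $pi=1_C$.
\end{proof}

\section{Covers and Precovers}

Let $A$ be an $S$-act. For an $S$-map $g:P\to A$ put
$$
E(g)=\{u:P\to P\mid u\text{ is an $S$-map and }gu=g\},
$$
which is a monoid under composition. The map $g$ is an {\em $\X$-precover} of $A$ if $P\in\X$ and every $S$-map from a member of $\X$ to $A$ has the form $gq$ for some $S$-map $q$. It is an {\em $\X$-cover} if, moreover, every element of $E(g)$ is an isomorphism.

We shall call an element $f$ of a monoid $E$ {\em minimal} if $f\in Euf$ for every $u\in E$. This says that $Ef$ is a minimal left ideal.

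\begin{lemma}\label{idempotent-lemma}
Let $S$ be a monoid, let $\X$ be closed under directed colimits and let $g:P\to A$ be an $\X$-precover. Then $E=E(g)$ has an element that is both minimal and idempotent.
\end{lemma}

\begin{proof}
For each $f\in E$ choose $f^*\in E$ as follows. If $f$ is minimal let $f^*=f$, and otherwise choose $f^*$ so that $f\notin Ef^*f$. Fix a cardinal $\kappa>|E\times E|$. We construct elements $\phi_{\alpha,\beta}\in E$, for ordinals $\alpha\le\beta\le\kappa$, such that
$$
\phi_{\alpha,\alpha}=1,\qquad
\phi_{\beta,\gamma}\phi_{\alpha,\beta}=\phi_{\alpha,\gamma},\qquad
\phi_{\alpha,\alpha+1}=(\phi_{0,\alpha})^*.
$$
Put $\phi_{\alpha,\alpha}=1$ for all $\alpha$. Let $0<\gamma\le\kappa$ and suppose that the maps with both indices below $\gamma$ have been defined. If $\gamma=\delta+1$, put $\phi_{\alpha,\gamma}=(\phi_{0,\delta})^*\phi_{\alpha,\delta}$ for $\alpha\le\delta$. If $\gamma$ is a limit ordinal, the maps already defined form a direct system of copies of $P$, whose colimit $(L,\lambda_\alpha)$ has $L\in\X$. The constant family $g$ is compatible, so there is $k:L\to A$ with $k\lambda_\alpha=g$ for all $\alpha<\gamma$. Since $g$ is a precover, $k=gq$ for some $q:L\to P$, and we put $\phi_{\alpha,\gamma}=q\lambda_\alpha$. In both cases the new maps lie in $E$ and form a compatible family, so the construction continues.

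Since $\kappa>|E\times E|$, there are $\alpha<\beta<\kappa$ with
$$
(\phi_{0,\alpha},\phi_{\alpha,\kappa})=(\phi_{0,\beta},\phi_{\beta,\kappa}).
$$
Call this pair $(f,h)$, and let $e=\phi_{\alpha,\beta}$ and $w=\phi_{\alpha+1,\beta}$. Composing along $0\le\alpha<\beta$, along $\alpha<\beta<\kappa$ and along $\alpha<\alpha+1\le\beta$ gives, respectively,
$$
ef=f,\qquad he=h,\qquad e=wf^*.
$$
Thus $f=wf^*f$. By the choice of $f^*$ it follows that $f$ is minimal, and so $f^*=f$ and $e=wf$. For any $u\in E$ we now have $f\in E(uw)f=Eue$, and hence $e=wf\in Eue$. So $e$ is minimal. In particular $e\in Ehe=Eh$, say $e=vh$, and then $e^2=vhe=vh=e$.
\end{proof}

The theorem of Bailey and Renshaw follows on splitting this idempotent.

\begin{theorem}\label{main-theorem}
Let $S$ be a monoid and suppose that the class $\X$ of $S$-acts is closed under directed colimits. Then every $S$-act $A$ with an $\X$-precover has an $\X$-cover. More precisely, any $\X$-precover $g:P\to A$ restricts to an $\X$-cover on some retract of $P$.
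\end{theorem}

\begin{proof}
Take $e\in E(g)$ as in Lemma~\ref{idempotent-lemma}, take $C\in\X$, $p$ and $i$ as in Lemma~\ref{split-lemma}, and let $c=gi:C\to A$. Then $cp=ge=g$. Every map that factors through $g$ therefore factors through $c$, so $c$ is an $\X$-precover.

Let $a\in E(c)$. Then $iap\in E(g)$, because $giap=cap=cp=g$. Since $e$ is minimal there is $v\in E(g)$ with $e=v(iap)e$. Composing with $p$ on the left and $i$ on the right, and using $pei=pipi=1_C$, we obtain
$$
1_C=(pvi)a.
$$
Also $pvi\in E(c)$, because $cpvi=gvi=gi=c$. So every element of the monoid $E(c)$ has a left inverse in $E(c)$. Such a monoid is a group, and hence $c$ is an $\X$-cover.
\end{proof}

\begin{remark}\label{chains-remark}
Closure of $\X$ was needed only for direct systems of copies of $P$, indexed by $\omega$ or by a limit ordinal not exceeding $\kappa$.
\end{remark}

\section{Covers in Other Categories}

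The definitions of Sections 2 and 3 make sense in any category, and at no point did we refer to an element of an act. So the hypothesis of local presentability in~\cite[Theorem 2.7]{positselski-17} can be removed.

\begin{theorem}
Let $\K$ be a locally small category and let $\X$ be a class of objects of $\K$. Suppose that every direct system of members of $\X$ indexed by a non-zero limit ordinal has a colimit in $\K$ that belongs to $\X$. Then every object of $\K$ with an $\X$-precover has an $\X$-cover.
\end{theorem}

\begin{proof}
Read `object' for `$S$-act' and `morphism' for `$S$-map' in the proofs of Lemma~\ref{split-lemma}, Lemma~\ref{idempotent-lemma} and Theorem~\ref{main-theorem}. Since $\K$ is locally small, $E(g)$ is a set and so $\kappa$ can be chosen. By Remark~\ref{chains-remark}, the hypothesis supplies every colimit that is used.
\end{proof}

Taking for $\K$ the category of modules over a ring recovers the theorem of Enochs.

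\end{document}
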